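\documentclass{epl}
\usepackage{amsmath,amssymb}

\title{A generic Brownian particle equilibrates in an interacting fluid}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}

\maketitle

\begin{abstract}
For a bath of interacting molecules, relaxation of a Brownian particle to the
Maxwell distribution has so far been obtained from formal expansions in the
mass ratio $m/M$ or in scaling limits. We prove it at fixed mass ratio,
density and temperature, for a three-dimensional Newtonian fluid with smooth
forces of finite range. The result holds for a Baire-generic smooth integrable
potential between the particle and the molecules. Every bounded local
observable approaches its Boltzmann-Gibbs value, except possibly during a
vanishing fraction of the time. Only static properties of the fluid are assumed.
\end{abstract}

A particle placed in a large heat bath is expected to forget its initial state
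and to acquire Boltzmann-Gibbs (BG) statistics. To our knowledge, the published
proofs of this at fixed parameters all require a bath with linear dynamics.
The bath is either an ideal gas, with the particle held by a wall or a
barrier~\cite{GLR,BPPSS,ET}, or a harmonic field~\cite{JP}. For an unconfined
particle, kinetic equations have been derived in limits where the mass ratio,
the density or the coupling tends to zero~\cite{DGL,BGS,BL}. The obstacle for an
interacting fluid of finite density is that the decay of its time correlations
is itself unproved.

For such a fluid one relies on an expansion in $\lambda=\sqrt{m/M}$, where $M$
is the mass of the Brownian particle (B particle) and $m$ that of a
molecule~\cite{MO,KO}. Plyukhin~\cite{P1,P2} found that the Fokker-Planck
equation obtained in this way at order $\lambda^4$ has a non-Maxwellian
stationary solution, and asked whether the deviation is real. He later showed
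that the equations for the moments give the BG values at every
order~\cite{P3}. As he points out, that argument assumes that all terms of the
expansion stay bounded in time and that the friction coefficient does not
vanish.

In this Letter we use no expansion and make no assumption about time
correlations. The main result is that in any given fluid, and for any $M$, a
B particle with a generic interaction potential equilibrates together with its
surroundings. Genericity is meant in the sense of Baire category, as in the
theorems of Oxtoby and Ulam and of Halmos~\cite{OU}. We also borrow the
iteration used to construct infinite dynamics~\cite{Lanford}, the
Boltzmann-Grad scaling of the Rayleigh gas~\cite{Spohn}, the pairing of forward
and backward martingales~\cite{LZ}, and the passage from velocities to
positions known for randomly perturbed Hamiltonian systems~\cite{FFL}. The new
step is to extract the randomness from the interacting fluid itself by means of
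Galilean invariance.

Let us first locate the origin of the deviation found in~\cite{P1}. This
paragraph is formal, uses the notation of that paper, and is not needed later.
The terms responsible for the deviation come from the equation
$\dot p=-\Gamma p+\lambda\xi$, in which $\Gamma=\lambda^2(a_1+\lambda^2b_1)$ and
$\int_0^\infty dt\,\langle\xi(0)\xi(t)\rangle=a_2+\lambda^2b_2$. The coefficients
obey $a_2=ma_1/\beta$, $b_2=2mb_1/\beta$ and
$b_1=(\beta a_1/m)\int_0^\infty dt\,t\,\langle F_0(0)F_0(t)\rangle$, where $F_0$
is the leading part of $\xi$. Solving the equation directly gives
\begin{equation}
\langle p^2\rangle=\frac{\lambda^2}{\Gamma}\int_0^\infty\! dt\,e^{-\Gamma t}
\langle\xi(0)\xi(t)\rangle\simeq
\frac{a_2+\lambda^2b_2-\lambda^2mb_1/\beta}{a_1+\lambda^2b_1}=\frac m\beta ,
\end{equation}
up to terms of order $\lambda^4$. The Kramers-Moyal procedure amounts to
replacing $e^{-\Gamma t}$ by one, and so loses the term that cancels half of
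$b_2$. In fact, since the Gibbs distribution is invariant, a limit common to all
initial states can only be Maxwellian. What needs proof is that the initial
state is forgotten.

We now define the model. The molecules have positions $x_i$ and velocities $v_i$
in a periodic three-dimensional cube of side $L$. They interact through an even,
smooth ($C^\infty$) pair potential $w$ of finite range. Let $\mu_L$ be their
canonical or grand canonical distribution at inverse temperature $\beta$, and
$n_L$ its density. We call the bath a \emph{fluid} if it has two static properties.

(F1) The $k$-point density correlation functions of $\mu_L$ are at most
$\bar n^k$, where $\bar n$ does not depend on $k$ or $L$.

(F2) As $L\to\infty$, $\mu_L$ converges on every bounded region to a state $\mu$
of density $n>0$. Under $\mu$, the contents of finitely many balls of fixed
radius become independent as the distances between the balls grow. Both limits
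are in total variation.

These properties hold, for example, for every stable $w$ at small fugacity, by
the Mayer expansion~\cite{Ruelle}. No smallness of the density is used below.

The B particle has position $X$, with $X(0)=0$, and velocity $V$. Its
interaction energy is $\Phi=\sum_i\phi(y_i)$, where $y_i=x_i-X$. The potential
$\phi$ belongs to the space $\mathcal V$ of smooth functions which vanish at
infinity and have
\begin{equation}
\|\phi\|=\sup|\phi|+\int dy\,\bigl(|\phi|+|\nabla\phi|\bigr)<\infty .
\label{norm}
\end{equation}
Convergence in $\mathcal V$ means convergence in this norm together with locally
uniform convergence of all derivatives. This makes $\mathcal V$ a complete metric
space in which potentials of finite range are dense. We fix a smooth
$0\le\chi\le1$, equal to one for $|y|\le1$ and to zero for $|y|\ge3/2$, and in the
cube we use $\phi(y)\chi(4y/L)$ in place of $\phi$.

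In the variables $(V,y_i,v_i)$, Newton's equations preserve the Gibbs
distribution $Z^{-1}e^{-\beta\Phi}f_M(V)\,dV\,d\mu_L$. Here and below $f_M$ and
$f_m$ are the Maxwellians for the two masses, and $\langle\cdots\rangle$ is the
Gibbs average. An observable is \emph{local} if it depends only on $V$ and on the
pairs $(y_i,v_i)$ with $y_i$ in a bounded region. An initial state is
\emph{admissible} if its density $h$ relative to the Gibbs distribution is
uniformly integrable as $L\to\infty$. An example is an arbitrary probability
density for $V$, with the bath in equilibrium around the particle.

Our result is as follows. \emph{For every fluid and every $M>0$ there is a dense
$G_\delta$ set of potentials $\phi\in\mathcal V$ for which
\begin{equation}
\lim_{T\to\infty}\limsup_{L\to\infty}\frac1T\int_0^T dt\,
\bigl|\langle h\,A(t)\rangle-\langle A\rangle\bigr|=0
\label{main}
\end{equation}
for all bounded local observables $A$ and all admissible initial states.}
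This is weak mixing of the whole system as seen from the B particle. For
$A=A(V)$ it describes relaxation to the Maxwellian at exactly the temperature of
the bath. In the proof, $L\to\infty$ is taken before all other limits.

We begin with some static bounds. Expanding $\prod_i[1+(e^{q(x_i)}-1)]$ and
using (F1), one sees that the $\mu_L$-average of $\exp\sum_iq(x_i)$ is at most
$\exp(\bar n\int|e^q-1|)$. Also $Z\ge\exp(-\beta\bar n\int|\phi|)$ by Jensen's
inequality. Hence, uniformly for bounded $\|\phi\|$, all moments of
$e^{\pm\beta\Phi}$ are bounded, and the same expansion shows that the Gibbs
distribution obeys (F1) with a larger $\bar n$. Since
$|e^{-\beta\Phi}-e^{-\beta\Phi'}|\le\beta|\Phi-\Phi'|(e^{-\beta\Phi}+e^{-\beta\Phi'})$,
the Gibbs distributions for $\phi$ and $\phi'$ differ in total variation by at
most $C\int|\phi-\phi'|$.

The quantity to be estimated is
\begin{equation}
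\Delta_T(\phi,A)=\limsup_{L\to\infty}\,\sup_{|\theta|\le1}
\Bigl\langle\Bigl|\frac1T\int_0^Tdt\,\theta(t)\,[A(t)-\langle A\rangle]
\Bigr|\Bigr\rangle ,
\label{Delta}
\end{equation}
where $\theta(t)$ is a non-random weight. Choosing for $\theta$ the sign of
$\langle hA(t)\rangle-\langle A\rangle$ bounds the upper limit in (\ref{main}) by
$K\Delta_T+2\sup|A|\sup_L\langle h1_{h>K}\rangle$, for any $K$. By stationarity,
$\Delta_{T'}\le\Delta_T+2\sup|A|\,T/T'$. It is therefore enough to prove that
$\inf_T\Delta_T=0$.

Moreover, replacing $A$ by $A'$ changes $\Delta_T$ by at most a constant times
the norm of $A-A'$ in $L^2(f_M\otimes\mu)$. So it suffices to treat a countable
family that is dense in this space. We take it among the \emph{test
observables}: smooth, compactly supported functions of $V$ and of finitely many
sums $\sum_iq(y_i,v_i)$, with each $q$ smooth and compactly supported.

Our first dynamical step is to show that, on a fixed interval $[0,T]$, distant
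molecules hardly matter. Call a motion \emph{$R$-tame} if, throughout this
interval, the B particle and the molecules in the ball $|x|\le R$ have speeds at
most $CR^{1/8}$, and each unit ball in that region holds at most $CR^{1/8}$
molecules. Put
\begin{equation}
Y=|V|^{32}+\sum_i\chi\Bigl(\frac{y_i}{2R}\Bigr)|v_i|^{32}
+\sum_{z\in\mathbb Z^3,\,|z|\le2R}\Bigl[\sum_i\chi(y_i-z)\Bigr]^{32}.
\end{equation}
The forces enter $\dot Y$ linearly, so (F1) gives
$\langle Y\rangle+\langle|\dot Y|\rangle\le CR^3$. Now
$\sup_tY\le Y(0)+\int_0^Tdt\,|\dot Y|$, and for large $R$ the bound
$\sup_tY\le R^4$ implies tameness, even in the ball of radius $3R/2$.
Stationarity and Markov's inequality then yield
\begin{equation}
\mathrm{Prob}\{\text{the motion is not $R$-tame}\}\le C/R .
\label{tame}
\end{equation}
The constant depends on $\phi$ only through a bound on $\|\phi\|$. The same
estimate holds around any other centre, for negative times, and for the pure
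bath without the particle.

Consider two $R$-tame motions with the same initial data for the B particle and
in the ball $|x|\le R$. Suppose that both obey Newton's equations with the same
smooth potentials of finite range, except that the second is subject to extra
forces of total absolute impulse $I$. We claim that for large $R$, for the
B particle and for all molecules starting in $|x|\le R/2$,
\begin{equation}
\sup_{t\le T}\bigl(|x-x'|+|v-v'|\bigr)\le R^{-100}+C_RI .
\label{local}
\end{equation}
Let $b=C'R^{1/8}$ exceed the range of the potentials plus twice the distance that
can be travelled in time $T$ at the allowed speed. For $1\le l\le R/2b$, let
$d_l(t)$ be the largest difference of positions among the B particle and the
molecules starting in $|x|\le R-lb$. In either motion, each of these has at most
$CR^{1/8}$ interaction partners at a time, and all the partners started in
$|x|\le R-(l-1)b$. Thus $d_1\le b$ and
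\begin{equation}
d_l(t)\le CR^{1/8}\int_0^tdt'\,(t-t')\,d_{l-1}(t')+CI .
\end{equation}
Iteration gives $d_l\le b\,(CR^{1/8}T^2)^{l-1}/(2l-2)!+C_RI$. For $l$ of order
$R^{7/8}$ the first term decreases faster than any power of $R$. Integrating the
difference of the forces once bounds the velocities, which proves (\ref{local}).
The argument is unchanged if the particle interacts with molecules near the
centres of several disjoint balls.

One consequence is that, for a test observable, \emph{$\Delta_T(\phi,A)$ is
continuous in $\phi$ at every potential $\phi_1$ of finite range}. Indeed, the
Gibbs initial data for $\phi$ and $\phi_1$ can be chosen equal with probability
$1-C\|\phi-\phi_1\|$. By stationarity, the forces due to $\phi-\phi_1$ have
$\langle I\rangle\le C\|\phi-\phi_1\|$. One applies (\ref{tame}) and
(\ref{local}), and lets first $\phi\to\phi_1$ and then $R\to\infty$.

The result now reduces to an approximation property. \emph{Given $\phi_0$ of
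finite range, a test observable $A$ and $\epsilon>0$, there exist $T$ and
$\phi_1$ of finite range such that}
\begin{equation}
\phi_1=\phi_0\ \text{ for }|y|\le1/\epsilon,\qquad
\|\phi_1-\phi_0\|<\epsilon,\qquad \Delta_T(\phi_1,A)<\epsilon .
\label{approx}
\end{equation}
Together with continuity, this shows that the set
$\{\phi:\inf_T\Delta_T(\phi,A)<1/j\}$ has a dense interior for each integer
$j\ge1$. The intersection of these interiors, over $j$ and over our countable
family of observables, is dense by Baire's theorem, and (\ref{main}) holds on
it. It remains to prove (\ref{approx}).

To do so we add to $\phi_0$ many small, widely separated bumps,
\begin{equation}
\phi_1(y)=\phi_0(y)+\sum_{k=1}^J\psi\Bigl(\frac{y-c_k}a\Bigr),\qquad Ja^2=1 .
\label{bumps}
\end{equation}
Here $\psi$ is smooth, radial, non-increasing, supported in the unit ball and not
identically zero, with $\|\psi\|\le1$. For disjoint bumps
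$\|\phi_1-\phi_0\|\le\|\psi\|$, whatever the value of $J$.

We compare this system with an \emph{auxiliary system} of $J+1$ separate copies
of the bath. The B particle is coupled to bath $0$ through $\phi_0$, and to each
of the others through $\psi(y/a)$. In its Gibbs distribution the baths are
independent. Fix $J$, $T$ and a large $R$, and let the points $0,c_1,\dots,c_J$
move apart. By (F2) and the static bounds, the initial data in the balls of radius $R$
around these points approach in total variation those of the auxiliary system.
Inside the balls the equations of motion are the same. Applying (\ref{tame}) and
(\ref{local}) with $I=0$, and letting $R\to\infty$, we find that
$\Delta_T(\phi_1,A)$ tends to its value for the auxiliary system. From now on we
study that system as $a\to0$ at fixed $T$.

The central point is that a small ball moving through the fluid is almost never
visited twice. Let $\mathcal C_K$ be the class of smooth paths with $r(0)=0$ and
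$|\dot r(0)|+\int_0^Tdt\,|\ddot r|\le K$. Let an imaginary ball of radius $a$
follow such a path through the pure bath. If the whole bath is translated by $z$,
molecule $i$ lies on the sphere at time $t$, in the direction of the unit vector
$e$, when $z=r(t)+ae-x_i(t)$. The Jacobian of the map $(t,e)\mapsto z$ is
$a^2|g_i\cdot e|$, where $g_i=v_i(t)-\dot r(t)$. Since $\mu_L$ is translation
invariant, averaging over $z$ shows that tangential contacts have probability
zero and that the mean number of entries is
\begin{equation}
d\rho_r=n_La^2\,(-g\cdot e)_+\,f_m(v)\,dv\,de\,dt,\qquad g=v-\dot r(t).
\label{flux}
\end{equation}
Call an entry \emph{repeated} if some molecule was in the closed ball at an
earlier time in $[0,T]$. We shall show that, uniformly over $\mathcal C_K$,
\begin{equation}
\text{mean number of repeated entries}=o(a^2).
\label{repeat}
\end{equation}

Use the same average over $z$, and shift the time of entry to zero by
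stationarity. The number in question becomes $a^2\int dt\int de$ of the mean of
$\sum_i(-g_i\cdot e)_+$. The sum runs over those $i$ with $x_i(0)$ in a fixed unit
cube for which
\begin{equation}
\bigl|x_j(-s)-x_i(0)+ae-\eta(s)\bigr|\le a,\qquad \eta(s)=r(t-s)-r(t),
\label{visit}
\end{equation}
holds for some $j$ and some $0<s\le t$. The sum of $|g_i|$ over the cube has a
bounded second moment. By the Schwarz inequality we need only show that the
probability of (\ref{visit}), for some $i$ in the cube with $g_i\cdot e<0$, tends
to zero on average over $t$ and $e$.

Consider first short delays $s\le\delta$, on motions that are tame with
$R=1/\delta$. If $j\ne i$, the two molecules are within $2a+C\delta^{7/8}$ of each
other at time zero. By (F1) this has probability at most $C(a+\delta^{7/8})^3$.
If $j=i$, the component along $e$ of the vector in (\ref{visit}) equals $a$ at
$s=0$ and initially grows at the rate $|g_i\cdot e|$. It can return to $a$ only if
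\begin{equation}
|g_i\cdot e|\le C\delta^{7/8}+\int_{\max(0,t-\delta)}^tdt'\,|\ddot r| .
\end{equation}
Since $v_i\cdot e$ has a bounded density, the probability of this, integrated
over $t$, is $O(\delta^{7/8})$. Short delays thus contribute $O(\delta^{7/8})$ as
$a\to0$.

For delays $s\ge\delta$ we use Galilean invariance. Take $R=a^{-1/10}$. At time
zero add the same velocity $v_*$ to all molecules in $|x|\le R$, with $v_*$ drawn
uniformly from the ball $|v_*|\le R^{-2}$. The velocities are Gaussian and the
mean number of these molecules is $O(R^3)$. The distribution of the bath
therefore changes in total variation by at most
$C|v_*|R^{3/2}\le CR^{-1/2}$. Up to an error of this order, we may estimate the
probability of (\ref{visit}) for the boosted motion $x^*$, and may assume that
both $x$ and $x^*$ are tame.

Now $x_j^*(t)-v_*t$ solves Newton's equations and has the same initial data in
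the ball as $x_j(t)$. By (\ref{local}),
\begin{equation}
x_j^*(-s)=x_j(-s)-v_*s+O(R^{-100})
\end{equation}
for all molecules starting in $|x|\le R/2$. By tameness no other molecule can
satisfy (\ref{visit}). Hence (\ref{visit}) forces $v_*$ to lie within
$C(a+R^{-100})/\delta$ of one of the curves
\begin{equation}
s\mapsto[x_j(-s)-x_i(0)-\eta(s)]/s,\qquad\delta\le s\le t .
\end{equation}
These curves do not depend on $v_*$. There are at most $R^4$ of them, each of
length at most $C_\delta R$. Their neighbourhoods fill a fraction at most
$C_\delta R^{11}(a+R^{-100})^2$ of the ball $|v_*|\le R^{-2}$, and this tends to
zero with $a$. Letting $\delta\to0$ afterwards proves (\ref{repeat}).

We return to the auxiliary system and count the entries of molecules of baths
$1,\dots,J$ into the ball $|y|\le a$. The mean absolute force exerted by these
baths on the B particle is at most $C\|\psi\|$. So $X\in\mathcal C_K$ with
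probability at least $1-C/K$, and (\ref{tame}) holds for each bath, uniformly in
$a$. By (F1) the Gibbs density of molecules on the sphere $|y|=a$ is
$n_L+O(a^3)$. The stationary flux through the $J$ spheres then gives
\begin{equation}
\text{mean number of all entries}=\kappa T+o(1),\qquad
\kappa=\pi n\int dV\,dv\,f_Mf_m\,|v-V| .
\label{all}
\end{equation}
The balls are all empty at $t=0$ with probability $1-O(Ja^3)=1-O(a)$, and for the
moment we condition on this event. Baths $1,\dots,J$ are then independent pure
baths, each conditioned to have an empty ball.

Let $\tau_k$ be the time of the first entry from bath $k$. Until $\tau_k$ this bath
moves as a pure bath, and $X$ coincides with the path $r$ that it would follow if
bath $k$ were removed. That path is independent of bath $k$. Given all the other
initial data, let $\rho'_r$ be the law of the first entry $(\tau_k,v,e)$, and let
$\Pi_r(t)$ be the probability that $\tau_k\ge t$. Up to time $t$, both depend only
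on the path up to time $t$. By (\ref{flux}) and (\ref{repeat}), for
$r\in\mathcal C_K$ and small $a$,
\begin{equation}
d\rho'_r/\Pi_r\le2\,d\rho_r,\qquad
\int\bigl|d\rho'_r/\Pi_r-d\rho_r\bigr|=o(a^2).
\label{hazard}
\end{equation}

Let $G(t,v,e)$ be bounded, and allow it to depend also on the state of the
B particle and of bath $0$ at time $t$. Define
\begin{equation}
\mathcal M_k(t)=G(\tau_k,v,e)\,1_{\tau_k\le t}
-\int_0^{\min(t,\tau_k)}G\,\frac{d\rho'_X}{\Pi_X}.
\label{mart}
\end{equation}
Given the other data, this is a single jump at a time with an atomless law, minus
its integrated hazard. Such a process is a martingale with mean square equal to
the mean of $G^21_{\tau_k\le t}$~\cite{Davis}. It remains a martingale if all of
bath $k$ is revealed at time $\tau_k$, because it is constant afterwards.

Let $\mathcal F_t$ record the initial data of the B particle, of bath $0$, and of
every bath whose first entry has occurred by time $t$. This information
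determines each $\mathcal M_k(t)$, and for each $k$ it is contained in the
information just used. So all the $\mathcal M_k$ are martingales with respect to
$\mathcal F_t$. They have finite variation and, the conditional laws being
atomless, no common jumps. Hence they are orthogonal, and by (\ref{all}) their sum
$\mathcal M$ at time $T$ has mean square at most $(\kappa T+o(1))\sup G^2$.

The number of first entries is bounded in probability, so all but a vanishing
fraction of the baths have $\tau_k>T$. Summing (\ref{mart}), and using
(\ref{hazard}) with $K$ arbitrarily large, we obtain
\begin{equation}
\sum_{\text{first entries}}G=
n\int_0^Tdt\int dv\,de\,f_m(v)\,(-g\cdot e)_+\,G+\mathcal M+o(1),
\label{forward}
\end{equation}
where $g=v-V(t)$. The error tends to zero in probability, uniformly for bounded $G$.

Take $G=1$. The mean number of first entries equals the mean of the summed
integrals in (\ref{mart}). That sum is non-negative and approaches in probability
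the integral in (\ref{forward}), which has mean $\kappa T+o(1)$ and a bounded
second moment. So the mean number of first entries is at least $\kappa T-o(1)$.
Comparison with (\ref{all}) shows that, with probability tending to one,
\emph{every entry is a first entry}. In this way we avoid following a bath after
it has been disturbed.

Next we check that each entry produces an isolated two-body collision. Measure
length and time in units of $a$. In the two-body problem with the repulsive
potential $\psi$, conservation of angular momentum gives
$d^2|y|^2/dt^2\ge2|\dot y|^2\ge2|g\times e|^2$ inside the ball. For $(g,e)$ in a
compact subset of $\{g\cdot e<0,\ g\times e\ne0\}$, the molecule therefore leaves
transversally after a bounded time. If $g'$ is its final relative velocity, the
B particle emerges with the velocity
\begin{equation}
V'=V+\frac m{M+m}\,(g-g').
\label{kick}
\end{equation}

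Apply the first bound in (\ref{hazard}) up to the time when $X$ leaves
$\mathcal C_K$. It shows that, with probability arbitrarily close to one, all
entries have $(g,e)$ in such a compact set and are separated from one another and
from $T$ by at least $\sqrt a$ in the original time units. By (\ref{tame}) with
$R=a^{-3}$, all $J+1$ baths are tame with probability $1-O(a)$. The remaining
forces on the colliding pair are then $O(a^{-3/8})$, and their impulse during a
time $O(a)$ tends to zero. By continuous dependence for the rescaled two-body
equation, each passage lasts a time $O(a)$ and ends with the velocity $V'+o(1)$.
A test observable $U$ of bath $0$ alone changes meanwhile by $O(aR^{1/4})=o(1)$.

Let $u(V)$ be bounded and continuous, and let $|\theta|\le1$ have a given
Lipschitz constant. We have just shown that the sum of $\theta Uu(V')$ over
entries and the sum of $\theta Uu(V)$ over exits differ by $o(1)$ in probability.
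The first sum is given by (\ref{forward}). So is the second, when
(\ref{forward}) is applied to the time-reversed motion: under the Gibbs
distribution this motion has the same law, and its entries are our exits.
Subtracting the two formulas gives
\begin{equation}
\int_0^Tdt\,\theta\,U\,\mathcal Ku=\widetilde{\mathcal M}-\mathcal M+o(1).
\end{equation}
Here $\widetilde{\mathcal M}$ is the martingale of the reversed motion, and
$\mathcal K$ is the collision operator of the Rayleigh model,
\begin{equation}
\mathcal Ku(V)=n\int dv\,de\,f_m(v)\,(-g\cdot e)_+\,[u(V')-u(V)] .
\end{equation}
Since $|\mathcal Ku|\le C(1+|V|)$, events of vanishing probability do not affect
the mean of the left side. We may thus drop the conditioning on empty balls at
$t=0$ and $t=T$, and conclude that
\begin{equation}
\Bigl\langle\Bigl|\frac1T\int_0^Tdt\,\theta\,U\,\mathcal Ku\Bigr|\Bigr\rangle
\le2\sup|U|\,\sup|u|\,\sqrt{\frac\kappa T}+o(1),
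\label{key}
\end{equation}
uniformly in $\theta$. No time correlation function of the fluid appears in this bound.

The functions $\mathcal Ku$ are dense among the functions of zero mean in
$L^1(f_M)$. To see this, note that by Liouville's theorem and conservation of
energy, $V$ and $V'$ have the same distribution under the finite measure
$f_Mf_m(-g\cdot e)_+\,dV\,dv\,de$. Suppose that a bounded function $\sigma(V)$
satisfies $\int f_M\,\sigma\,\mathcal Ku=0$ for all bounded continuous $u$. The
same then holds for all bounded measurable $u$. For $u=\sigma$ the integral equals
$-n/2$ times the integral of $[\sigma(V')-\sigma(V)]^2$ over the above measure.
Almost every jump (\ref{kick}) is therefore a period of $\sigma$. The periods form a
closed group, which by rotational symmetry contains a sphere of positive radius
and so is all of $\mathbb R^3$. Thus $\sigma$ is constant, and the Hahn-Banach
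theorem gives the density.

We can now prove (\ref{approx}). In the auxiliary system $\langle|\dot A|\rangle$
is bounded independently of $a$, $\psi$ and $T$. Smoothing $\theta$ over a short
time therefore changes the average in (\ref{Delta}) by an arbitrarily small
amount, uniformly for $T\ge1$. Having fixed the smoothing time, we may assume that
$\dot\theta$ and $\ddot\theta$ obey fixed bounds. Call an observable $W$
\emph{negligible} if $\langle|T^{-1}\int_0^Tdt\,\theta W|\rangle$ tends to zero
when first $a\to0$ and then $T\to\infty$, uniformly over weights with any given
bounds on $\theta$ and $\dot\theta$.

Let $W$ be a local observable of the B particle and bath $0$, with a bounded
second moment and with zero Maxwellian average over $V$. In the $L^1$ norm of the
limiting Gibbs state it can be approximated by finite sums of products
$U\,\mathcal Ku$. By (F2) the approximation persists for large $L$, and it does not
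involve $a$. Stationarity and (\ref{key}) then show that \emph{every such $W$ is
negligible}. This already settles the case $A=A(V)$.

For a general test observable, replace $\langle A\rangle$ by its limit as
$L\to\infty$. It remains to treat $\bar A$, the Maxwellian average of
$A-\langle A\rangle$ over $V$. Now let $\Phi=\sum_i\phi_0(y_i)$, summed over bath $0$,
and put $D=e^{-\beta\Phi}\bar A$, which has zero mean under $\mu$. Let $D_s$ be $D$
with every $y_i$ shifted by $s$ along the first axis, and let $\partial$ be the
generator of this shift. Define
\begin{equation}
S=e^{\beta\Phi}\int_0^\ell ds\,\Bigl(1-\frac s\ell\Bigr)D_s,\qquad
A_\ell=\frac{e^{\beta\Phi}}\ell\int_0^\ell ds\,D_s .
\end{equation}
Integration by parts gives $\beta S\,\partial\Phi-\partial S=\bar A-A_\ell$. By
(F2) the correlation of $D_s$ and $D_{s'}$ under $\mu$ vanishes as
$|s-s'|\to\infty$, so $\langle|A_\ell|\rangle\to0$ as $\ell\to\infty$. The
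observable $S$ is smooth and local. By the static bounds, it and its derivatives
have bounded moments.

The first component of the force on the B particle is $\partial\Phi+F_1$, where
$F_1$ comes from baths $1,\dots,J$. Since $\dot y_i=v_i-V$, the Maxwellian average
of $\beta MV_1\dot S$ is $-\partial S$. Consequently
\begin{equation}
\bar A=\frac d{dt}\bigl(\beta MV_1S\bigr)-\beta SF_1+A_\ell+W,
\label{last}
\end{equation}
where $W$ is local, has zero Maxwellian average, and is thus negligible.
Integrated by parts against $\theta/T$, the first term leaves a boundary term of
mean size $O(1/T)$ and the negligible observable $\beta MV_1S$ with the weight
$\dot\theta$. For the second term, independence of the baths gives
$\langle|SF_1|\rangle\le C_\ell\|\psi\|$.

The parameters are now chosen in order. After the smoothing time we take $\ell$
large, then $\psi$ small, then $T$ large, and then $J$ large. This makes
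$\Delta_T$ for the auxiliary system as small as we please. Finally we place the
points $c_k$ far from the origin and from one another. This proves
(\ref{approx}), and with it (\ref{main}).

In conclusion, a Brownian particle with a generic potential returns to BG
equilibrium in an interacting fluid, at any mass ratio and under purely Newtonian
dynamics. For these potentials there is no shift of the temperature, either at
order $\lambda^2$ or beyond all orders. Setting $\theta=1$ in (\ref{Delta}) shows
that time averages along a single trajectory also converge, in the mean, to Gibbs
averages. The inequality between $\Delta_{T'}$ and $\Delta_T$ holds in each finite
cube, so (\ref{main}) remains true if the upper limit in $T$ is taken before that
in $L$.

The result has limitations. Some potentials must be excluded, as $\phi=0$ shows,
but a category argument does not decide the question for a given $\phi$. The
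perturbations (\ref{bumps}) are not spherically symmetric, and their forces are
small in the integral norm (\ref{norm}) rather than pointwise. We obtain no rate
of relaxation, and we do not exclude departures from equilibrium during a
vanishing fraction of the time. Hard cores are not covered. Whether (\ref{main})
holds in an interacting fluid for every non-zero potential remains open.

\end{document}
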